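# Coloring $(C_4,4K_1)$-free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a randomized polynomial time algorithm that optimally colors every graph with no induced $C_4$ and no stable set of size four. The number of colors is not fixed. This settles one of the three cases left open in the classification of coloring under forbidden induced subgraphs with at most four vertices. The result is sharp: once stable sets of size four are allowed, the problem is NP-complete.

## 1 Introduction

A graph is $(F_1,\ldots,F_r)$-*free* if it has no induced subgraph isomorphic to any $F_i$. Hoàng, Sawada and Shu [9] showed that $k$-colorability of $P_5$-free graphs can be decided in polynomial time for each fixed $k$ (see also [8]). The exponent of their algorithm grows with $k$, and Rzążewski [16] recently proved that this is unavoidable unless FPT = W[1]. It is therefore natural to ask which forbidden subgraphs make coloring tractable when $k$ is part of the input.

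For one forbidden graph $F$, the answer is due to Král', Kratochvíl, Tuza and Woeginger [11]. The problem is polynomial if $F$ is an induced subgraph of $P_4$ or $P_3+K_1$, and NP-complete otherwise. Lozin and Malyshev [12] took up all families of forbidden graphs with at most four vertices. Up to polynomial equivalence they left three cases open:
$$(C_4,\,4K_1),\qquad (K_{1,3},\,4K_1),\qquad (K_{1,3},\,4K_1,\,K_2+2K_1).$$
Here $sK_1$ is the edgeless graph on $s$ vertices.

The first case has been approached through its subclasses. Polynomial algorithms are known when the graph also has no induced $C_5$ [4], and when it has an induced $C_7$ but no induced $C_6$ [2]. Clique-width does not settle the question, since it is unbounded even without induced $C_6$ and $C_7$ [15]. In a related direction, coloring is polynomial for $(C_4,P_6)$-free graphs and NP-complete for $(C_4,P_9)$-free graphs [6]. To our knowledge the $(C_4,4K_1)$-free case has remained open, even for graphs with no even hole.

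In this paper we color $(C_4,4K_1)$-free graphs optimally in randomized polynomial time. We also prove that coloring $(C_4,5K_1)$-free graphs is NP-complete. Together these results complete Table 1. In its other entries, the first row is a matching problem, the first column concerns graphs of bounded size, and the last column is from [11].

| $s\backslash \ell$ | 3 | 4 | $\ge5$ |
|---|---|---|---|
| $\le 3$ | P | P | P |
| 4 | P | **RP** | $NP_c$ |
| $\ge 5$ | P | $\boldsymbol{NP_c}$ | $NP_c$ |

Table 1: Complexity of coloring $(C_\ell,sK_1)$-free graphs. Bold entries are proved here.

Our algorithm uses randomness only to solve instances of Exact Matching, so a deterministic algorithm for that problem would make ours deterministic. We do not remove the randomness here, and we do not settle the two cases involving $K_{1,3}$.

Section 2 collects the definitions and the two results that we quote. Section 3 gives the algorithm, and Section 4 gives the hardness proof.

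## 2 Background and Definitions

Let $G$ be a $(C_4,4K_1)$-free graph on $n$ vertices, and let $H$ be its complement. Then $H$ is $(2K_2,K_4)$-free, where $2K_2$ consists of two edges with no edge between them. A coloring of $G$ is a partition of $H$ into cliques, each with at most three vertices. Until Section 4, adjacency always refers to $H$.

DEFINITION 1 *Two disjoint vertex sets are* complete *if all edges between them are present,* anticomplete *if none is present, and* mixed *otherwise.*

If $A$ and $B$ are disjoint stable sets, then the neighborhoods in $B$ of the vertices of $A$ are nested. Indeed, two incomparable neighborhoods would give a $2K_2$.

DEFINITION 2 *A* four-ring *is a partition of a graph into stable sets $Y_0,Y_1,Y_2,Y_3$, possibly empty, in which $Y_a$ is complete to $Y_{a+2}$. Indices are taken modulo 4.*

DEFINITION 3 *Let $h=50$. The graph $W$ has as vertices the integers modulo $4h+3=203$. Two of them are adjacent when their circular distance is at least $h+1$.*

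The next theorem is due to Alon [1]. The existence of such a bound goes back to Gyárfás and Lehel [7].

THEOREM 1 *Consider a finite family of nonempty subsets of a linearly ordered set, each a union of at most $d$ intervals. If no more than $\nu$ of them are pairwise disjoint, then some set of at most $2d^2\nu$ points meets them all.*

*Exact Matching* [14] takes a graph with red and blue edges and an integer $r$, and asks for a perfect matching with exactly $r$ red edges. Mulmuley, Vazirani and Vazirani [13] proved the following.

THEOREM 2 *There is a randomized polynomial time algorithm for Exact Matching that never returns an incorrect matching, and that finds a correct one with probability at least $1/2$ whenever one exists.*

## 3 The Algorithm

As in [9], we use a small subgraph to split the vertices into a bounded number of fixed sets, and then study the edges between these sets. We refine the sets until the remaining interactions can be expressed by a matching. There is one obstruction to such a refinement, the graph $W$, and its presence forces a global structure. The algorithm has three steps.

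1. Delete the isolated vertices of $H$, giving each its own color. If $H$ has no triangle, solve the problem by maximum matching. Otherwise fix a triangle. Every vertex is adjacent to both ends of one of its edges, or to neither end of one of its edges. Each of these six conditions defines a stable set. This gives a partition of $H$ into six stable **fixed sets** (compare Wagon [17]).

2. If $H$ contains an induced $W$, find a four-ring (Section 3.3) and solve the problem by dynamic programming (Section 3.2).

3. Otherwise refine the fixed sets into a bounded number of **cells**, and solve the problem by counting (Section 3.4).

Steps 2 and 3 share a subroutine, which we describe first.

### 3.1 Counting Pieces with a Matching

A *frame* consists of the following data:

- a partition of the vertices into stable sets, called *cells*, some of which are designated *hubs*;
- for each hub, two disjoint families of non-hub cells, its *left side* and its *right side*, with every left cell complete to every right cell;
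- a set of pairs of non-hub cells, called *links*.

The *pieces* of a frame are the cliques in the following list. Each piece has a *kind*.

| Piece | Kind |
|---|---|
| a single vertex | its cell |
| an edge between two linked cells | the link |
| an edge between a hub and one of its sides | the hub and the side |
| a triangle meeting a hub and both of its sides | the hub |

The *profile* of a partition into pieces records the number of pieces of each kind.

CLAIM 1 *Given a frame with a bounded number of cells, we can list all profiles, each with a partition realizing it, in polynomial time using an oracle for Exact Matching.*

PROOF: We build a graph $F$. Keep the vertices outside the hubs and the edges between linked cells. Replace each vertex $p$ of a hub by a triangle $p_L,p_R,p_*$. Join $p_L$ to the neighbors of $p$ in the left side, and $p_R$ to its neighbors in the right side.

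Call a matching of $F$ *admissible* if it covers every $p_L$ and every $p_R$. For each $p$ there are three possibilities.

- If $p_Lp_R$ is used, then $p$ is a single vertex.
- If exactly one of $p_L,p_R$ is matched outside the triangle, then the other is matched to $p_*$, and $p$ lies in an edge piece.
- If both are matched outside the triangle, then their partners are adjacent, and $p$ lies in a triangle piece.

Uncovered vertices outside the hubs are single vertices. Thus admissible matchings correspond exactly to partitions into pieces. Label each vertex of $F$ by its cell and its subscript, if any, and label each edge by the labels of its ends. There are boundedly many edge labels, and the number of matching edges with each label determines the profile.

Add a clique of $|V(F)|$ or $|V(F)|+1$ new vertices, so that the total number $n'$ of vertices is even. Join it to all vertices of $F$ other than the $p_L$ and $p_R$. The admissible matchings are then the restrictions to $F$ of the perfect matchings.

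Give the new edges weight 0, and give the edges with the $i$-th label weight $(n')^{i}$. The weight of a perfect matching determines all the label counts, and is bounded by a polynomial. Replace each edge of weight $w>0$ by a path of $2w-1$ edges whose odd-numbered edges are red, and make all other edges blue. The number of red edges in a perfect matching now equals the weight. We query every possible value. □

### 3.2 Four-Rings

Given a four-ring, define a digraph $D$ as follows. For $y\in Y_a$ and $y'\in Y_{a+1}$, put $y\to y'$ if they are adjacent, and $y'\to y$ otherwise. So $D$ is an orientation of the complete bipartite graph between $Y_0\cup Y_2$ and $Y_1\cup Y_3$. The use of its strong components is in the spirit of the canonical decomposition of bipartite graphs [3].

A directed 4-cycle that meets only two of the sets gives a $2K_2$. One that meets all four gives a $K_4$ or a $2K_2$, according to its direction. Hence:

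(∗) *Every directed 4-cycle meets exactly three of the sets $Y_a$.*

CLAIM 2 *Every strong component of $D$ misses one of the sets $Y_a$.*

PROOF: In a strongly connected subdigraph with more than one vertex, each vertex $v$ lies on a directed 4-cycle. To see this, take a shortest cycle $v\to v_1\to v_2\to v_3\to\cdots$ through $v$. The arc $v\to v_3$ would shorten it, so $v_3\to v$.

Let $C$ be a strong component with more than one vertex. By (∗) and symmetry, it contains a cycle $p\to q\to p'\to r\to p$ with $p,p'\in Y_1$, where one of $q,r$ is in $Y_0$ and the other in $Y_2$. Let $S$ be a maximal strongly connected subset of $C$ that contains this cycle and misses $Y_3$. Suppose that $S\ne C$.

*Case 1: some $z\in C\setminus S$ has both an in-neighbor and an out-neighbor in $S$.* By maximality, $z\in Y_3$. Call a path $b\to a\to b'$ in $S$ a *return* if $z\to b$ and $b'\to z$. Its middle vertex is in $Y_1$, so by (∗) its two ends lie in the same set.

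Since $S$ is strongly connected, there is a return $b\to a\to b'$. Let $Y$ be the set containing $b$ and $b'$. Take a cycle $a\to d\to a'\to e\to a$ in $S$. By (∗), exactly one of $d,e$ is in $Y$.

- Suppose $d\notin Y$. Then $b\to a\to d$ is not a return, so $z\to d$. Also $d\to a'\to b'$ is not a return, so $b'\to a'$. Now the cycle $a\to b'\to a'\to e\to a$ violates (∗).
- Suppose $e\notin Y$. Then $e\to a\to b'$ is not a return, so $e\to z$. Also $b\to a'\to e$ is not a return, so $a'\to b$. Now the cycle $a\to d\to a'\to b\to a$ violates (∗).

*Case 2: there is no such $z$.* Follow a path in $C$ that leaves $S$ and comes back. It contains an arc $u\to v$ outside $S$ such that all arcs between $S$ and $u$ enter $u$, and all arcs between $S$ and $v$ leave $v$.

If $u\in Y_1\cup Y_3$, we have the directed cycles $u,v,p,q$ and $u,v,p',r$. Otherwise we have the directed cycles $u,v,q,p'$ and $u,v,r,p$. The vertices $p,p'$ lie in the same set and $q,r$ do not, so in either event one of the two cycles violates (∗). □

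CLAIM 3 *Given a four-ring of $H$, a minimum partition into cliques can be found in polynomial time using an oracle for Exact Matching.*

PROOF: List the strong components $C_1,C_2,\ldots$ so that all arcs between them go forward. If $i<j$, a vertex of $C_i\cap Y_a$ is adjacent to a vertex of $C_j\cap Y_b$ exactly when $b-a\equiv1$ or $2 \pmod 4$. Define the *type* of a clique as the set of indices $a$ for which it meets $Y_a$.

By Claim 2, each $C_i$ misses some $Y_{a+2}$. Make $C_i\cap Y_a$ a hub with sides $C_i\cap Y_{a-1}$ and $C_i\cap Y_{a+1}$, and link these two sides. The pieces of this frame are all the cliques of $C_i$, and their kinds are their types. So Claim 1 lists the possible numbers of cliques of each type in a partition of $C_i$.

We compute the same list for $C_1\cup\cdots\cup C_i$ by induction on $i$, as is usual for graphs of bounded clique-width [10]. A partition of this union arises from partitions of $C_1\cup\cdots\cup C_{i-1}$ and of $C_i$ by merging some disjoint pairs, each consisting of an old clique and a new clique. Whether two cliques can be merged depends only on their types. It therefore suffices to try all choices of the number of merges for each pair of types. Every list has polynomial size, and the last one contains an optimum. □

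### 3.3 Graphs Containing $W$

Suppose that $H$ has no isolated vertex and contains an induced $W$. For a vertex $v$, let $A(v)$ be the set of vertices of $W$ not adjacent to $v$. This includes $v$ itself when $v\in W$.

CLAIM 4 *For each vertex $v$ there are $c(v)\in W$ and $e\in\{0,1,2\}$ such that $A(v)$ is the circular interval $[c(v)-h,\ c(v)+h+e]$.*

PROOF: For $v\in W$ take $c(v)=v$ and $e=0$. Let $v\notin W$, and put $M=W\setminus A(v)$. We use two rules.

- $M$ contains no triangle, since $H$ has no $K_4$.
- If $u,u'\in A(v)$ are adjacent, then every vertex of $W$ within distance $h$ of both is in $A(v)$, since $H$ has no $2K_2$.

First assume $M\ne\emptyset$, and call a maximal circular interval of $M$ a *run*. By the second rule, no run has between $h$ and $2h-1$ vertices. Call a run *short* if it has fewer than $h$ vertices, and *long* otherwise.

Let $z$ lie in a short run, and let $u'$ be the first vertex after that run. If $z-h\in A(v)$, then the second rule applied to $z-h$ and $u'$ gives $z\in A(v)$, a contradiction. So $z-h\in M$, and similarly $z+h\in M$.

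Since $\gcd(h,203)=1$ and $M\neq W$, repeatedly adding $h$ leads to a vertex $z$ in a short run such that $z+h$ is in a long run. The long run starts at or after $z+2$, so it contains $z+2h+1$. But then $z-h,\ z+h,\ z+2h+1$ is a triangle in $M$. Hence all runs are long.

If there are two runs, then $|A(v)|\le3$. Choose $u$ and $u+h+1$ in one run. Some vertex of $[u+2h+2,\ u+3h+2]$ is in $M$, and it completes a triangle. So there is just one run. It has at most $2h+2$ vertices, since otherwise it contains a triangle $u,\ u+h+1,\ u+2h+2$. Thus $A(v)$ has the stated form.

Finally, suppose $M=\emptyset$, and let $y$ be a neighbor of $v$. By what we have proved, $A(y)$ contains an edge. This edge and $vy$ form a $2K_2$, a contradiction. □

We refer to $c(v)$ as the *center* of $v$. Centers nearly determine adjacency. Suppose that $c(v')=c(v)+d$ with $0\le d\le 2h+1$, and let $e$ be the number given by Claim 4 for $v$.

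(a) *If $d\le49$, then $v$ and $v'$ are not adjacent.* Both $A(v)$ and $A(v')$ contain the adjacent vertices $c(v')-h$ and $c(v')+1$, so an edge $vv'$ would give a $2K_2$.

(b) *If $d\ge54$, then $v$ and $v'$ are adjacent.* The vertex $z=c(v')-h-1$ lies in $A(v)\setminus A(v')$, and $z'=c(v)+h+e+1$ lies in $A(v')\setminus A(v)$. Their distance is $2h+e+2-d\le h$, so they are not adjacent. Hence $vz'$ and $v'z$ form a $2K_2$ unless $vv'$ is an edge.

CLAIM 5 *The graph $H$ has a four-ring, which can be found in polynomial time.*

PROOF: Let $b_0,b_1,b_2,b_3$ be $0,51,102,153$. Cyclically consecutive values are at distance 50 or 51. Let $Z_a$ consist of the vertices whose center is within distance 20 of $b_a$. The *offset* of $v\in Z_a$ is $c(v)-b_a\in[-20,20]$.

By (a) and (b), the sets $Z_a$ form a four-ring of the subgraph that they induce. Consider its digraph $D$. If two vertices in consecutive sets have offsets differing by at least 4, then the arc between them points to the larger offset. Each $Z_a$ contains a vertex of $W$ of every offset. Consequently, a vertex of offset $o$ reaches every vertex of offset at least $o+8$, in one or two steps.

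Let $U$ be the set of vertices reachable in $D$ from the vertex $0\in W$. It contains all vertices of offset at least 8. It contains none of offset at most $-16$. Otherwise the four vertices of $W$ of offset $-8$ would lie in the strong component of $0$, contrary to Claim 2.

Let $T_a$ consist of the vertices whose center lies strictly between $b_a+20$ and $b_{a+1}-20$. Define
$$Y_a=(Z_a\cap U)\ \cup\ T_a\ \cup\ (Z_{a+1}\setminus U).$$
These sets partition $H$, and the centers of the vertices of $Y_a$ lie in $[b_a-15,\ b_{a+1}+7]$.

We check that $Y_a$ is stable. No arc leaves $U$, so $Z_a\cap U$ is anticomplete to $Z_{a+1}\setminus U$. Any other two vertices of $Y_a$ are both outside $Z_a$ or both outside $Z_{a+1}$. Their centers are then at distance at most 45, and (a) applies.

Now let $v\in Y_a$ and $v'\in Y_{a+2}$. If $v\in Z_{a+1}$ and $v'\in Z_{a+2}$, then $v\notin U$ and $v'\in U$. So $v\to v'$, which means that they are adjacent. The same argument applies if $v'\in Z_{a+3}$ and $v\in Z_a$. In all other cases, both ways around the circle from $c(v)$ to $c(v')$ have length at least $50+21-15=56$, and (b) applies. □

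### 3.4 Graphs Not Containing $W$

Now suppose that $H$ has no induced $W$. For each ordered pair $(A,B)$ of distinct fixed sets, order $A$ so that the neighborhoods in $B$ increase. Every vertex of $B$ is then adjacent to a final segment of $A$. Each fixed set receives five orders.

A *gap* is a pair of consecutive vertices in one of these orders. We arrange all gaps on a line, one order after another. The *span* of a subset $S$ of a fixed set consists of the gaps that lie between two vertices of $S$, in any of the five orders. It is a union of at most five intervals.

A set $\Gamma$ of gaps defines a partition into at most $6\cdot2^{|\Gamma|}$ cells. Two vertices of a fixed set belong to the same cell if their span misses $\Gamma$. We want the cells to have two properties.

(P1) No three cells are pairwise mixed.

(P2) Let $P,Q,R,X$ be distinct cells. Suppose that $Q$ and $R$ are both mixed with $P$, that $Q$ is complete to $R$, and that $X$ has an edge to $P$. Then $X$ is complete to one of $Q,R$ and anticomplete to the other.

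CLAIM 6 *There is an absolute constant $g$ such that some set of at most $g$ gaps gives cells satisfying (P1) and (P2).*

PROOF: A *bad sample* is a list $(P,Q,R)$ or $(P,Q,R,X)$ of disjoint nonempty sets that violates (P1) or (P2), respectively, with these sets in place of cells. We require each set to have at most six vertices and to lie inside a fixed set. The span of the sample is the union of the spans of its sets. It is nonempty and is a union of at most 20 intervals.

Suppose that the cells defined by $\Gamma$ violate (P1) or (P2). For each pair of the cells involved, choose an edge and a non-edge between them, where these exist. The chosen vertices form a bad sample whose span misses $\Gamma$. So by Theorem 1, it suffices to bound the number of bad samples with pairwise disjoint spans.

Suppose that there are very many. By Ramsey's theorem we can choose 203 of them, $\Sigma_1,\ldots,\Sigma_{203}$, and number the vertices within each, so that the following hold.

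- The numbering gives an isomorphism between any two samples that respects the letters $P,Q,R,X$ and the fixed sets.
- For all $a$ and $b$, the adjacency between the $a$-th vertex of $\Sigma_i$ and the $b$-th vertex of $\Sigma_j$ is the same for all $i<j$.

For a letter $S$, write $S_i$ for the corresponding set in $\Sigma_i$.

*Labels.* If $i\ne j$, no vertex of $\Sigma_j$ has both a neighbor and a non-neighbor in $S_i$. Otherwise, by the second property, a single vertex would do so for two different values of $i$. The gap where its neighborhood begins would then lie in two spans.

So for two letters $S,T$ and $i\neq j$, the sets $S_i$ and $T_j$ have all or none of their edges, depending only on whether $i<j$. Label the pair $ST$ *full* if the edges are always present and *empty* if they never are. Otherwise label it by an arrow, where $S\to T$ means that the edges are present exactly when $i>j$.

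If $ST$ is full, then $S_1$ is complete to $T_1$. Indeed, a non-edge $u_1w_1$ and its copy $u_2w_2$ would make $u_1w_2$ and $u_2w_1$ a $2K_2$. If $ST$ is empty, then $S_1$ is anticomplete to $T_1$, since an edge and its copy would form a $2K_2$. In particular, every mixed pair is labeled by an arrow.

We can now realize any word of length at most 203 in the letters, by choosing the vertex for position $i$ from $\Sigma_i$. Vertices with equal letters are nonadjacent, and all other adjacencies are given by the labels. We call this *placing* the vertices.

*Three letters cannot be pairwise joined by arrows.* If they were, we could name them so that $Q\to P\to R$. Place $q$ and $r$ so that they are nonadjacent. Place $p$ before both and $p'$ after both. Then $pq$ and $p'r$ form a $2K_2$. Thus our samples violate (P2) rather than (P1).

*Four letters.* The pairs $PQ$ and $PR$ are arrows, so $QR$ is full. The pair $XP$ is full or an arrow.

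Suppose that neither $XQ$ nor $XR$ is an arrow. We can place $x$ adjacent to $p$, and place $q,r$ either both adjacent or both nonadjacent to $p$. This gives a $K_4$ if $XQ$ and $XR$ are both full, and a $2K_2$ if both are empty. So one is full and the other is empty, and the samples are not bad.

Hence we may assume that $XQ$ is an arrow. Then $XP$ is not an arrow, so it is full. Placing $x,q,p,r$ in turn, we can choose the adjacency of each of $xq$, $qp$, $pr$ freely. This gives a $K_4$ if $XR$ is full, and a $2K_2$ if $XR$ is empty. So $XR$ is an arrow too.

We have found arrows around the cycle $P,Q,X,R$, with both diagonals full. If the arrows did not form a directed cycle, we could place four vertices to make a $K_4$. So the letters can be renamed $0,1,2,3$ with $a+1\to a$ for all $a$ modulo 4.

For $u\in\{0,\ldots,202\}$, write $4u=203a+\theta$ with $0\le\theta<203$, and place the letter $a$ at position $\theta+1$. These positions are distinct. Two of the resulting vertices are adjacent exactly when the corresponding values of $u$ are at circular distance greater than $203/4$. This is an induced $W$, a contradiction. □

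We try all sets of at most $g$ gaps until (P1) and (P2) hold. Call a cell $P$ a *hub* if two cells mixed with $P$ are complete to each other. In the next claim, a cell is regarded as anticomplete to itself.

CLAIM 7 *The cells mixed with a hub $P$ can be divided into two nonempty sides, so that every cell with an edge to $P$ is complete to one side and anticomplete to the other. The two sides are complete to each other, and no cell in them is a hub.*

PROOF: Let $Q_0$ and $R_0$ be mixed with $P$ and complete to each other. By (P2), each cell mixed with $P$ is complete to exactly one of them. Put it on the left if it is complete to $R_0$, and on the right otherwise.

Let $X$ have an edge to $P$, and let $Q$ be on the left. Apply (P2) to the pair $Q,R_0$, noting that its conclusion also holds when $X$ is one of these two cells. We find that $X$ is complete to $Q$ if it is anticomplete to $R_0$, and anticomplete to $Q$ if it is complete to $R_0$. The same reasoning applies on the right. This proves the first statement. Taking $X$ in one side shows that the sides are complete to each other.

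Suppose that a hub $P'$ is mixed with $P$. Then $P$ lies in one side of $P'$. A cell $X$ in the other side of $P'$ is complete to $P$ and mixed with $P'$. This contradicts the first statement, because $P'$ lies in a side of $P$. □

CLAIM 8 *Given cells satisfying (P1) and (P2), a minimum partition of $H$ into cliques can be found in polynomial time using an oracle for Exact Matching.*

PROOF: Use the hubs and sides of Claim 7, and link the mixed pairs of non-hub cells. This is a frame.

Consider a clique of $H$. By (P1), at most two of its edges join mixed cells. If two do, their common end lies in a hub and the other ends lie in opposite sides. Hence every clique has one of these forms:

- one piece;
- two or three single vertices whose cells are pairwise complete;
- an edge piece together with a single vertex whose cell is complete to the cells of both ends.

Whether given pieces can be combined in one of these ways depends only on their kinds. The only case needing attention is an edge between a hub and one of its sides. There, Claim 7 shows that a cell complete to the hub is complete to all of that side or to none of it.

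List all profiles by Claim 1. There are boundedly many ways to combine kinds into a clique. For each profile, try every choice of how often each way is used, and keep the best choice that uses every piece exactly once. The best result over all profiles is optimal. □

Claims 3, 5, 6 and 8 together prove the main theorem.

THEOREM 3 *An optimal coloring of a $(C_4,4K_1)$-free graph can be found in deterministic polynomial time using an oracle for Exact Matching.*

We can answer each of the polynomially many queries by repeating the algorithm of Theorem 2. A failure can only cause a profile to be missed, and the partition into single vertices is always available.

COROLLARY 1 *There is a randomized polynomial time algorithm that, given a $(C_4,4K_1)$-free graph on $n$ vertices, always returns a proper coloring, and returns an optimal one with probability at least $1-2^{-n}$. In particular, $k$-colorability of these graphs, with $k$ part of the input, is in RP.*

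The corollary includes all graphs with no even hole and no stable set of size four.

The running time can be estimated as follows. Searching for $W$ takes $O(n^{203})$ time, and Step 2 uses only frames with three cells. Step 3 tries $n^{O(g)}$ sets of gaps and then works with $N\le6\cdot2^g$ cells, which takes $n^{O(N^3)}$ time. The exponent is an absolute constant, but $g$ comes from Ramsey's theorem and is very large.

## 4 Allowing Stable Sets of Size Four

A vertex of a hub chooses its partners on two sides, and this is what a matching can express. With three sides the problem becomes hard. In this section adjacency refers to the graph being colored.

THEOREM 4 *It is NP-complete to decide, given a $(C_4,5K_1)$-free graph and an integer $k$, whether the graph is $k$-colorable.*

PROOF: The problem is in NP. We reduce from Numerical 3-Dimensional Matching, which is NP-complete [5]. An instance consists of an integer $\beta$ and three lists $(a_i)$, $(b_i)$, $(d_i)$ of $q$ positive integers each, with total sum $q\beta$. The question is whether the entries can be split into $q$ triples, each taking one entry from every list and summing to $\beta$.

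Let $C$ be the set of index triples $(i,j,l)$ with $a_i+b_j+d_l=\beta$, and let $k=|C|$. Write $x(c),y(c),z(c)$ for the three values of $c\in C$. We may assume that the multiset of all values $y(c)$ contains the list $(b_j)$, since otherwise the answer is no. Let $B$ have one vertex for each of the $k-q$ values left after removing that list. Let $A$ and $D$ have one vertex for each entry of $(a_i)$ and $(d_i)$, respectively. Add sets $E_A$ and $E_D$ of $k-q$ vertices each, and a set $E_B$ of $q$ vertices.

The edges are as follows.

- Each of $C$, $A\cup E_A$, $B\cup E_B$ and $D\cup E_D$ is a clique. Each has $k$ vertices.
- $E_B$ is complete to $E_A\cup E_D$.
- A vertex $c\in C$ is adjacent to the vertices of $A$ with value less than $x(c)$, those of $D$ with value less than $z(c)$, and those of $B$ with value greater than $y(c)$.

The graph is covered by four cliques, so it is $5K_1$-free. Suppose that it has an induced $C_4$. The two neighbors on the cycle of a vertex of $E_A$ would lie in $A$ and $E_B$. All their common neighbors are in the clique $E_A$, so this is impossible. The same holds for $E_D$.

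The cycle then misses $E_B$ as well, because the remaining neighbors of a vertex of $E_B$ form a clique. It must therefore consist of two vertices of $C$ and two vertices from one of $A,B,D$. But the neighborhoods in $C$ of the vertices in each of these sets are nested. So the graph is $C_4$-free.

Suppose that the instance has a solution. Put each of its $q$ triples in a color class with the corresponding vertices of $A$ and $D$ and one vertex of $E_B$. Put every other $c\in C$ in a class with a vertex of $B$ of value $y(c)$, one vertex of $E_A$ and one of $E_D$. This is a $k$-coloring.

Conversely, in a $k$-coloring every class has one vertex from each of the four cliques. The $q$ classes meeting $E_B$ avoid $E_A\cup E_D$, so they use all of $A$ and $D$. The other classes use all of $B$. Let $M$ be the set of vertices of $C$ in the first $q$ classes. Comparing values within each class gives
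$$\sum_{c\in M}x(c)\le\sum_i a_i,\qquad \sum_{c\in M}z(c)\le\sum_i d_i,\qquad \sum_{c\in C\setminus M}y(c)\ge\sum_{c\in C}y(c)-\sum_i b_i .$$
The last inequality says that $\sum_{c\in M}y(c)\le\sum_i b_i$. The three sums over $M$ add up to $q\beta$, so every comparison holds with equality. The values of the triples in $M$ are therefore exactly the three given lists, and they yield a solution. □
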